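\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\D}{\Delta}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\title{The blow-up limits of a higher order Liouville equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A non-compact sequence of solutions to $(-\D)^nu_k=Q_ke^{2nu_k}$ with bounded volume in a domain of $\R^{2n}$, $n\ge2$, produces a non-positive $n$-harmonic function $\vp=\lim u_k/\beta_k$ and a curvature measure $\mu$. Hyder showed that $\mu$ is quantized away from the zero set $S_\vp$ of $\vp$. We extend the quantization up to a shrinking layer around $S_\vp$, and we determine which pairs $(\vp,\mu)$ occur as interior limits. In dimension four, for constant $Q_k$ or any prescribed $C^1$-bounded sequence, a pair occurs if and only if $\mu$ is quantized off $S_\vp$, is carried by the critical set of $\vp$, and gives at most one quantum to each non-degenerate local maximum. The same characterization holds locally in every even dimension above four, and globally under a topological condition on $S_\vp$.
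\end{abstract}

\section{Introduction to the problem}

Let $\Omega\subset\R^{2n}$, $n\geq2$, be a bounded domain. This paper concerns sequences of classical solutions of the prescribed $Q$-curvature problem
\begin{equation}\label{eq}
(-\D)^nu_k=Q_ke^{2nu_k}\quad\text{in }\Omega_k,\qquad \int_{\Omega_k}e^{2nu_k}dx\le C,
\end{equation}
where
\begin{equation}\label{Q}
Q_k\to Q_0\quad\text{in }C^0_{loc}(\Omega),\qquad C^{-1}\le Q_k\le C .
\end{equation}
The sets $\Omega_k\subseteq\Omega$ are open, and each compact subset of $\Omega$ lies in $\Omega_k$ for large $k$. The usual setting is $\Omega_k=\Omega$. Since the results recalled below are interior ones, they hold equally in the present setting. We write $\Lambda_1:=(2n-1)!|S^{2n}|$, $\N:=\{1,2,\dots\}$ and
$$\K(\Omega):=\{\vp\in C^\infty(\Omega):\D^n\vp=0,\ \vp\le0,\ \vp\not\equiv0\},\qquad S_\vp:=\{\vp=0\}.$$
Given $\beta_k\to\infty$, $\vp\in\K(\Omega)$ and a finite non-negative measure $\mu$ on $\Omega$, we say that $(u_k)$ \emph{has the limit} $(\vp,\mu)$ if
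\begin{equation}\label{limit}
\frac{u_k}{\beta_k}\to\vp\quad\text{in }L^1_{loc}(\Omega),\qquad Q_ke^{2nu_k}dx\rightharpoonup\mu\quad\text{in }\Omega .
\end{equation}

In dimension two the curvature of a blowing-up sequence tends to a finite sum of Dirac masses with weights in $4\pi\N$, by Brezis--Merle \cite{BM} and Li--Shafrir \cite{LS}, and multiple weights do occur, by X.~Chen \cite{Ch}. In higher dimension the starting point is the following alternative of Adimurthi--Robert--Struwe and Martinazzi, in the form obtained in \cite[Section 2]{H}.

\begin{thmx}[\cite{ARS,Mar1,H}]\label{A}
A sequence of solutions to \eqref{eq}--\eqref{Q} has a subsequence which either is locally uniformly bounded, or has a limit $(\vp,\mu)$ for some $\beta_k\to\infty$.
\end{thmx}

Robert ($n=2$) and Martinazzi ($n\ge2$) recovered the two-dimensional picture under a bound on the Laplacian. We shall use this case of \cite[Theorem 1]{Mar2}.

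\begin{thmx}[\cite{Mar2,Rob2}]\label{B}
Let $(u_k)$ solve \eqref{eq}--\eqref{Q} in a fixed ball $B$, with $\int_B|\D u_k|dx\le C$. Along a subsequence, either $u_k$ converges locally uniformly, or there are a finite (possibly empty) set $Z\subset B$ and $N_z\in\N$ such that $u_k\to-\infty$ locally uniformly in $B\setminus Z$ and $Q_ke^{2nu_k}dx\rightharpoonup\sum_{z\in Z}N_z\Lambda_1\delta_z$.
\end{thmx}

Without such a bound, the strongest result we know of is due to Hyder. Consider the following properties of a pair $(\vp,\mu)$.
\begin{itemize}
\item[(P1)] On $\Omega\setminus S_\vp$, $\mu$ is a finite sum of Dirac masses with weights in $\Lambda_1\N$.
\item[(P2)] The support of $\mu$ is contained in $\{\nabla\vp=0\}$.
\item[(P3)] $\mu(\{x\})\le\Lambda_1$ whenever $\nabla^2\vp(x)$ is negative definite.
\end{itemize}

\begin{thmx}[\cite{H}]\label{C}
Every limit of solutions to \eqref{eq}--\eqref{Q} satisfies {\rm(P1)}. If $(Q_k)$ is bounded in $C^1_{loc}(\Omega)$, it also satisfies {\rm(P2)} and {\rm(P3)}.
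\end{thmx}

This leaves open what $\mu$ can be on $S_\vp$, and which multiples of $\Lambda_1$ appear at which points. Some examples are known. Hyder--Iula--Martinazzi \cite{HIM} realized every $\vp\in\K(\Omega)$, with total curvature below $\Lambda_1/2$, and treated larger curvatures in radial situations. For $n\ge3$, Hyder--Martinazzi \cite{HM} built radial solutions with one bubble at the origin and further curvature on a sphere. For $n=2$ radial sequences in a ball give only $\mu=\lambda\delta_0$ with $\lambda\le\Lambda_1$, by Robert \cite{Rob1}. We first sharpen Theorem \ref{C}, and then turn it into a characterization.

From now on $m:=2n$, $\gamma:=\Lambda_1/2$ and
$$G[f](x):=\frac1\gamma\int_{\R^m}\log\frac1{|x-y|}\,f(y)\,dy,\qquad\text{so that }(-\D)^nG[f]=f.$$
For a sequence with limit $(\vp,\mu)$ we put
$$f_k:=Q_ke^{mu_k}\one_{\Omega_k},\quad \Lambda:=\sup_k\int f_k,\quad v_k:=G[f_k],\quad h_k:=u_k-v_k .$$
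Since $v_k$ is bounded in $L^1(\Omega)$ and $h_k$ is $n$-harmonic, interior estimates give
\begin{equation}\label{hk}
h_k/\beta_k\to\vp\quad\text{in }C^\ell_{loc}(\Omega)\text{ for every }\ell.
\end{equation}
We replace the $C^1$ bound in Theorem \ref{C} by the weaker condition
\begin{equation}\label{grad}
Q_k\in C^1(\Omega),\qquad \beta_k^{-1/2}\nabla Q_k\to0\quad\text{locally uniformly in }\Omega.
\end{equation}
For a symmetric matrix $A$ and distinct points $z_1,\dots,z_N\in\R^m$ let
$$W_A(z):=\frac12\sum_{i}z_i\cdot Az_i-2\sum_{i<i'}\log|z_i-z_{i'}|.$$

\begin{thm}\label{thm1}
Let $(u_k)$ solve \eqref{eq}--\eqref{Q} and have the limit $(\vp,\mu)$. Along a subsequence there are $\delta>0$, finitely many (possibly no) sequences $x_{i,k}\to x_i\in\Omega$, and $N_i\in\N$ with the following properties. The balls $B_{i,k}$ of centre $x_{i,k}$ and radius $\delta\beta_k^{-1/2}$ are disjoint. If $K\subset\Omega$ is compact, $K_k:=K\setminus\bigcup_iB_{i,k}$ and $M>\Lambda/\Lambda_1$, then
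\begin{equation}\label{quant}
\int_{B_{i,k}}f_k\,dx\to N_i\Lambda_1,\qquad \int_{K_k\cap\{h_k\le-M\log\beta_k\}}f_k\,dx\to0 .
\end{equation}
On $K_k$, for large $k$ and $1\le \ell\le m-1$,
\begin{equation}\label{est}
u_k\le\tfrac12\log\beta_k+C,\quad -C\le v_k\le\tfrac{\Lambda}{\Lambda_1}\log\beta_k+C,\quad|\nabla^\ell v_k|\le C\beta_k^{\ell/2}.
\end{equation}
In particular {\rm(P1)} holds.

If \eqref{grad} holds, then every $N_i$ equals $1$, and {\rm(P2)} and {\rm(P3)} hold. Moreover, take a maximal group of points $x_{i,k}$ at mutual distance $O(\beta_k^{-1/2})$, with barycentre $\bar x_k\to x_0$. Then $\big(\sqrt{\beta_k}(x_{i,k}-\bar x_k)\big)_i$ converges to a critical point of $W_{\nabla^2\vp(x_0)}$.
\end{thm}

Thus the curvature that is not quantized lies in the layer $\{h_k>-M\log\beta_k\}$, and the points $x_i$ are allowed to belong to $S_\vp$. Away from these points \eqref{est} bounds $u_k/\beta_k$ in $C^2$, which is the endpoint of the $C^{1,\alpha}$ convergence in \cite[Theorem 1.1]{H}. Under \eqref{grad} distinct bubbles are at distance at least $2\delta\beta_k^{-1/2}$, while \cite[Lemma 3.3]{H} gives a distance $\gg\beta_k^{-2}$. Section \ref{examples} shows that these orders are optimal, and that (P3) fails if $\nabla Q_k$ is only $O(\sqrt{\beta_k})$.

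Our main result says that there are no further restrictions. Call $p\in S_\vp$ \emph{enclosed} if there is an open set $U$ with $p\in U\Subset\Omega$ and $\partial U\subset S_\vp$, and let $S^e_\vp$ be the set of enclosed points. It is empty when $n=2$, and also when $S_\vp$ is a hyperplane or a single sphere.

\begin{thm}\label{thm2}
Fix $\beta_k\to\infty$ and any sequence $(Q_k)$ satisfying \eqref{Q} and \eqref{grad}, for instance $Q_k\equiv1$. Let $\vp\in\K(\Omega)$ and let $\mu$ be a finite non-negative measure on $\Omega$ with $\mu(S^e_\vp)=0$. Then $(\vp,\mu)$ is the limit of a sequence of solutions to \eqref{eq} if and only if {\rm(P1)}, {\rm(P2)} and {\rm(P3)} hold. When $\mu(S_\vp)=0$ one can take $\Omega_k=\Omega$.
\end{thm}

\begin{cor}\label{cor}
Let $(\beta_k)$ and $(Q_k)$ be as in Theorem \ref{thm2}.
\begin{itemize}
\item[i)] In dimension four the limits of solutions to \eqref{eq} are exactly the pairs satisfying {\rm(P1)--(P3)}.
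\item[ii)] For every $n\ge2$ the same is true among the pairs with $\mathcal H^{2n-1}(S_\vp)=0$.
\item[iii)] For every $n\ge2$, a pair satisfies {\rm(P1)--(P3)} if and only if each point of $\Omega$ has a neighbourhood in which the pair is a limit of solutions.
\end{itemize}
\end{cor}

So in dimension four $\mu$ is arbitrary on the degenerate part of $S_\vp$, and any number of spherical bubbles can collapse at any critical point which is not a non-degenerate local maximum. In particular, isolated bubbles can coexist with concentration on a hypersurface. This coexistence was asked about in \cite[Open problem 2]{HIM}, and was obtained in \cite{HM} for $n\geq3$.

If the curvatures are only required to converge uniformly, quantization is the only restriction.

\begin{thm}\label{thm3}
Fix $\beta_k\to\infty$ and $Q_0\in C^0(\Omega)$ bounded between two positive constants, and let $(\vp,\mu)$ be as in Theorem \ref{thm2}. There are $(Q_k)$ satisfying \eqref{Q} and solutions to \eqref{eq} with limit $(\vp,\mu)$ if and only if {\rm(P1)} holds.
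\end{thm}

Two points remain open. We do not know whether the hypothesis $\mu(S_\vp^e)=0$ can be removed for $n\ge3$. Also, when $\mu(S_\vp)>0$ our solutions live on an exhaustion of $\Omega$, hence on any given $\Omega'\Subset\Omega$, and we do not know whether one can always take $\Omega_k=\Omega$.

The proof of Theorem \ref{thm1} builds on \cite{H}. The splitting $u_k=v_k+h_k$, the use of Theorem \ref{B} after rescaling, and the Pohozaev argument for (P3) all come from there; we carry out the whole analysis at the scale $\beta_k^{-1/2}$. For the converse we first glue clusters of spherical bubbles to non-spherical bubbles of the kind found by Chang--Chen \cite{CC} and Wei--Ye \cite{WY}. The spherical ones are handled by a Lyapunov--Schmidt splitting; see \cite{BDOP} for separated bubbles in dimension four and \cite{WYZ} for clusters in an anisotropic planar problem. For the non-spherical ones an a priori bound and Schaefer's truncation take the place of non-degeneracy. Schauder's theorem was applied to this equation in \cite{WY,HIM}. A general pair is then reached by perturbing $\vp$, using the duality argument from the Runge and Lax--Malgrange approximation theorems.

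\section{Proof of Theorem \ref{thm1}}

Set $\ve_k:=\beta_k^{-1/2}$.

\medskip
\noindent\textbf{\emph{Proof of \eqref{quant} and \eqref{est}.}}
Call $y_k\to x_0\in\Omega$ a \emph{peak} if $u_k(y_k)+\log\ve_k\to\infty$. For a peak put
$$\tilde u_k(y):=u_k(y_k+\ve_ky)+\log\ve_k,\qquad\tilde f_k(y):=\ve_k^mf_k(y_k+\ve_ky).$$
Then $\tilde u_k=G[\tilde f_k]+h_k(y_k+\ve_k\,\cdot)+\mathrm{const}$. By \eqref{hk} and $|\D G[\tilde f_k]|\le C|\cdot|^{-2}*\tilde f_k$, the functions $\D\tilde u_k$ are bounded in $L^1(B_R)$ for each $R$. Since $\tilde u_k(0)\to\infty$, Theorem \ref{B} and a diagonal argument give a set $Z\ni0$, finite because $\Lambda<\infty$, such that along a subsequence
\begin{equation}\label{cluster}
\tilde f_k\rightharpoonup\sum_{z\in Z}N_z\Lambda_1\delta_z,\qquad\tilde u_k\to-\infty\quad\text{locally uniformly in }\R^m\setminus Z .
\end{equation}

Passing to subsequences, select peaks $y^1_k,y_k^2,\dots$ satisfying \eqref{cluster} and $|y^a_k-y^b_k|/\ve_k\to\infty$ for $a\neq b$, for as long as this is possible. Each carries mass at least $\Lambda_1$, so the selection stops. Let $Z_a$ be the corresponding sets. We take as $x_{i,k}$ the points $y_k^a+\ve_kz$ with $z\in Z_a$, and $N_i:=N_z$. We choose $\delta>0$ so that distinct points of each $Z_a$ are at distance at least $3\delta$. The first limit in \eqref{quant} follows from \eqref{cluster}.

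Let $K'\subset\Omega$ be a compact neighbourhood of $K$. Then $u_k+\log\ve_k\le C$ on $K'\setminus\bigcup_iB_{\delta\ve_k/2}(x_{i,k})$. Otherwise a subsequence would have a peak $y_k$ in this set. By maximality, along a further subsequence, $(y_k-y_k^a)/\ve_k$ would converge for some $a$, necessarily to a point outside $Z_a$. This contradicts \eqref{cluster}.

Hence $f_k\le C\ve_k^{-m}$ on $B_{\delta\ve_k/2}(x)$ for $x\in K_k$. Integrating separately over this ball and its complement, we get
$$|\nabla^\ell v_k(x)|\le C\int\frac{f_k(y)}{|x-y|^\ell}dy\le C\ve_k^{-\ell},$$
$$v_k(x)\le\frac\Lambda\gamma\log\frac1{\ve_k}+\frac1\gamma\int\log\frac{\ve_k}{|x-y|}f_k(y)dy\le\frac{\Lambda}{\Lambda_1}\log\beta_k+C.$$
Also $v_k\ge-C$, as $\Omega$ is bounded. This proves \eqref{est}. It follows that $f_k\le C\beta_k^{m(\Lambda/\Lambda_1-M)}\to0$ on $K_k\cap\{h_k\le-M\log\beta_k\}$, which completes \eqref{quant}. By \eqref{hk} a compact subset of $\Omega\setminus S_\vp$ lies in $\{h_k\le-M\log\beta_k\}$ for large $k$. So $\mu=\sum_iN_i\Lambda_1\delta_{x_i}$ on $\Omega\setminus S_\vp$, which is (P1). \hfill$\square$

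\medskip
\noindent\textbf{\emph{Proof of the statements under \eqref{grad}.}}
Fix one of the selected peaks $y_k\to x_0$, and put $A:=\nabla^2\vp(x_0)$ and $b_k:=\ve_k\nabla h_k(y_k)$. By Lemma \ref{poho} below, \eqref{hk} and \eqref{grad}, every $X\in C^1_c(\R^m;\R^m)$ satisfies
\begin{equation}\label{poho-k}
\int\Big(\frac{\operatorname{div}X}m+X\cdot(b_k+Ay)\Big)\tilde f_k\,dy+o(1)=\frac1{\Lambda_1}\iint \Theta_X(y,y')\tilde f_k(y)\tilde f_k(y')\,dy\,dy'.
\end{equation}
Fix $z\in Z$ and a cut-off function $\chi\ge0$ that equals $1$ near $z$ and vanishes near $Z\setminus\{z\}$. We use $X=\chi e$ with $e\in\R^m$, and $X=\chi(y)(y-z)$. For these fields $\Theta_X$ is bounded, tends to zero at infinity, and extends continuously to a neighbourhood of $Z\times Z$. So we can pass to the limit on the right of \eqref{poho-k} by \eqref{cluster}.

The first choice shows that $b_k$ converges to some $b$, and that
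\begin{equation}\label{balance}
b+Az=2\sum_{z'\in Z\setminus\{z\}}N_{z'}\frac{z-z'}{|z-z'|^2}.
\end{equation}
In particular $\nabla\vp(x_0)=\lim\ve_kb_k=0$. As $\nabla\vp=0$ on $S_\vp$, (P2) follows. The second choice gives $N_z\Lambda_1=N_z^2\Lambda_1$, so $N_z=1$. Summing \eqref{balance} over $z$ yields $b=-A\bar z$, where $\bar z$ is the barycentre of $Z$. Thus $(z-\bar z)_{z\in Z}$ is a critical point of $W_A$.

For (P3), suppose that $\nabla^2\vp(x_0)<0$ and $\lambda:=\mu(\{x_0\})>0$. By (P2), $x_0$ is an isolated critical point, and $\mu=\lambda\delta_{x_0}$ on a small ball $B$ around $x_0$. By \eqref{hk}, $h_k$ has a critical point $\xi_k\to x_0$, and $(x-\xi_k)\cdot\nabla h_k\le-c\beta_k|x-\xi_k|^2$ on $B$. With \eqref{grad} this gives
$$(x-\xi_k)\cdot\nabla\big(h_k+\tfrac1m\log Q_k\big)\le-c\beta_k|x-\xi_k|^2+o(\sqrt{\beta_k})|x-\xi_k|\le o(1)\quad\text{on }B.$$
Apply Lemma \ref{poho} to $f_k$ and $X=\chi(x)(x-\xi_k)$, where $0\le\chi\in C^\infty_c(B)$ equals $1$ near $x_0$. The left side of \eqref{poho-eq} is at most $\lambda+o(1)$. The right side tends to $\lambda^2/\Lambda_1$, because $\Theta_X$ is uniformly bounded, equals $1$ near $(x_0,x_0)$, and $X(x_0)\to0$. Hence $\lambda\le\Lambda_1$. \hfill$\square$

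\medskip
It remains to record the identity used above. It is a version, for general vector fields, of the Pohozaev identities in \cite{Xu} and \cite[Lemma 3.5]{H}.

\begin{lem}\label{poho}
Let $\int|f|\log(2+|y|)dy<\infty$. Suppose that on an open set $U$ the function $f$ is continuous and $f=e^{m(G[f]+g)}$ with $g\in C^1(U)$. For $X\in C^1_c(U;\R^m)$ put $\Theta_X(x,y):=(X(x)-X(y))\cdot(x-y)/|x-y|^{2}$. Then
\begin{equation}\label{poho-eq}
\int\Big(\frac{\operatorname{div}X}m+X\cdot\nabla g\Big)f\,dx=\frac1{\Lambda_1}\iint \Theta_X(x,y)f(x)f(y)\,dx\,dy.
\end{equation}
\end{lem}
\begin{proof}
Since $\int\operatorname{div}(fX)=0$, the left side equals
$$-\int fX\cdot\nabla G[f]\,dx=\frac1\gamma\iint\frac{X(x)\cdot(x-y)}{|x-y|^2}f(x)f(y)\,dx\,dy.$$
This integral converges absolutely. Symmetrize it in $x$ and $y$.
\end{proof}

\section{The non-degenerate case}

Call a symmetric matrix $A$ \emph{$N$-regular} if $W_A$, as a function of $N$ points, has a non-degenerate critical point. This is an open condition. It forces $A$ to be invertible, since $\nabla^2W_A$ maps $(e,\dots,e)$ to $(Ae,\dots,Ae)$. For finite measures let
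$$d(\sigma,\sigma'):=\sup\Big\{\int g\,d(\sigma-\sigma'):\ |g|\le1,\ \operatorname{Lip}g\le1\Big\}.$$

\begin{prop}\label{glue}
Let $\beta_k\to\infty$, let $(Q_k)$ satisfy \eqref{Q} and \eqref{grad}, and let $\psi$ be $n$-harmonic in an open set $D\subseteq\Omega$. Let $p_1,\dots,p_J,q_1,\dots,q_L\in D$ be distinct, where $J,L\ge0$. Assume that
\begin{equation}\label{model}
\psi(p_j)=0,\qquad\nabla^2\psi(p_j)<0,\qquad\sup_{D\setminus\bigcup_jB_\delta(p_j)}\psi<0\quad\text{for every }\delta>0 .
\end{equation}
Let $\sigma=\sum_j\lambda_j\delta_{p_j}+\sum_\ell N_\ell\Lambda_1\delta_{q_\ell}$ with $\lambda_j\in(0,\Lambda_1)$ and $N_\ell\in\N$. Then for large $k$ there are $\omega_k\in C^1_c(D)$ and $u_k\in C^m(D)$ such that, with $f_k:=(1+\omega_k)Q_ke^{mu_k}\one_D$,
$$(-\D)^nu_k=f_k\ \text{ in }D,\qquad\Big\|\frac{u_k}{\beta_k}-\psi\Big\|_{L^1(D)}+d(f_k\,dx,\sigma)+\|\omega_k\|_{\infty}\to0 .$$
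If $J=0$, then $u_k=G[f_k]+\beta_k\psi$. Moreover:
\begin{itemize}
\item[i)] if $\nabla\psi(q_\ell)=0$ for all $\ell$, then $|\nabla\omega_k|\le C\sqrt{\beta_k}$;
\item[ii)] if in addition each $\nabla^2\psi(q_\ell)$ is $N_\ell$-regular, one can take $\omega_k=0$.
\end{itemize}
\end{prop}

\subsection{Three lemmas}

Let $c_m:=2^m(m-1)!$ and let $\rho(y):=c_m(1+|y|^2)^{-m}$ be the curvature density of the round sphere. As is well known, $\int\rho=\Lambda_1$ and $G[\rho]=-\log(1+|y|^2)$, so that $\rho=c_me^{mG[\rho]}$. We work in the Hilbert space
$$\HH:=L^2(\R^m,\rho^{-1}dy),\qquad\text{with norm }\|\cdot\|.$$
For $F\in\HH$ we write $F^{a,r}(x):=r^{-m}F((x-a)/r)$.

\begin{lem}\label{pot}
Let $F\in\HH$ and $M:=\int F$. Then $\int(1+|y|)|F|dy\le C\|F\|$, $G[F]\in C^1(\R^m)$, and
$$\Big|G[F^{a,r}](x)+\frac M\gamma\log(r+|x-a|)\Big|+(r+|x-a|)\,|\nabla G[F^{a,r}](x)|\le C\|F\|,$$
where $C=C(m)$. Weak convergence in $\HH$ implies locally uniform convergence of the potentials.
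\end{lem}
\begin{proof}
The first bound follows from the Cauchy--Schwarz inequality, since $\int(1+|y|)^2\rho<\infty$. Elliptic regularity gives $G[F]\in W^{m,2}_{loc}\subset C^1$. By scaling we may take $a=0$ and $r=1$. Put $t:=|x-y|/(1+|x|)$. By Cauchy--Schwarz it suffices to bound $\int(\log^2t+t^{-2})\rho(y)dy$ uniformly in $x$. Now $|\log t|\le t+t^{-1}$ and $t\le1+|y|$, so only $\int_{t<1/2}t^{-2}\rho\,dy$ needs attention. On that set $1+|y|\ge(1+|x|)/2$, so the integral is at most $C(1+|x|)^{-m}$. Finally, the potentials of a weakly convergent sequence converge pointwise and are equi-Lipschitz.
\end{proof}

Let $Y_0:=\frac{|y|^2-1}{|y|^2+1}$ and $Y=(Y_1,\dots,Y_m):=\frac{2y}{1+|y|^2}$. Fix a radial $\chi\in C_c^\infty(B_1)$ with $\int\chi\rho\,y_1Y_1=1$. For $\phi,\E\in\HH$ set
$$\LL\phi:=\phi-m\rho\,G[\phi],\qquad \Pi\E:=\int\E\,Y\,dy\in\R^m .$$

\begin{lem}\label{lin}
There is a bounded linear map $S:\HH\to\HH$ such that
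$$\LL S\E=\E-\chi\rho\;y\cdot\Pi\E\qquad\text{for all }\E\in\HH.$$
\end{lem}
\begin{proof}
The operator $\phi\mapsto\rho G[\phi]$ is self-adjoint on $\HH$. It is Hilbert--Schmidt, because $\iint\log^2|y-y'|\rho(y)\rho(y')<\infty$. So the range of $\LL$ is $(\ker\LL)^\perp$. Since $\E-\chi\rho\,y\cdot\Pi\E$ is orthogonal to $\rho Y_1,\dots,\rho Y_m$, it suffices to show that these functions span $\ker\LL$. This is the familiar non-degeneracy of the sphere, and we recall the argument.

Differentiating $G[\rho^{a,r}]=-\log(r^2+|y-a|^2)$ at $(a,r)=(0,1)$ gives
\begin{equation}\label{GY}
G[m\rho Y_0]=Y_0-1,\qquad G[m\rho Y_\alpha]=Y_\alpha\quad(1\le\alpha\le m).
\end{equation}
Let $\LL\phi=0$ and $w:=G[\phi]$, so that $\phi=m\rho w$. Then $\int\phi Y_0=\int\phi\,G[m\rho Y_0]=\int\phi(Y_0-1)$, whence $\int\phi=0$. Stereographic projection turns $\rho\,dy$ into $(m-1)!$ times the volume element of $S^m$, and $|\xi-\xi'|^2=4|y-y'|^2(1+|y|^2)^{-1}(1+|y'|^2)^{-1}$. So $w\in L^2(S^m)$ has mean zero, and
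$$w(\xi)=m!\cdot\frac1\gamma\int_{S^m}\log\frac1{|\xi-\xi'|}\,w(\xi')\,d\xi'+\mathrm{const}.$$
The operator with kernel $-\gamma^{-1}\log|\xi-\xi'|$ acts on spherical harmonics of degree $l\ge1$ as multiplication by $(l-1)!/(l+m-1)!$, see \cite{Be}. This equals $1/m!$ only for $l=1$. Hence $w=\sum_{\alpha=0}^ma_\alpha Y_\alpha$. By \eqref{GY}, $w=G[m\rho w]=w-a_0$, so $a_0=0$.
\end{proof}

\begin{lem}\label{apriori}
Let $A$ be negative definite and $0<\lambda<\Lambda_1$. There is $R>0$ such that $\|F\|<R$ whenever $0<\lambda'\le\lambda$ and $F\in\HH$ solves
\begin{equation}\label{profile}
F=\lambda'\frac g{\int g},\qquad g:=e^{m(G[F]+\frac12y\cdot Ay)}.
\end{equation}
\end{lem}
\begin{proof}
Write $F=e^{mw}$. Since $n\ge2$, $w$ is a smooth solution of $(-\D)^nw=e^{mw}$ with mass at most $\lambda$, and $\int_{B_1(x)}|\D w|\le C$ uniformly in $x$ and $F$. We claim that $F\le C$. If not, there are translates $w_k$ of such solutions with $w_k(0)\to\infty$, and Theorem \ref{B} produces a mass of at least $\Lambda_1>\lambda$. From $0\le F\le C$ we get $G[F]\le C$.

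By Lemma \ref{pot} each $F$ has Gaussian decay, so in Lemma \ref{poho} we may let $X$ tend to the identity field. This gives $\lambda'+\int(y\cdot Ay)F=\lambda'^2/\Lambda_1$, and therefore $\int|y|^2F\le C$. Thus $G[F]\ge-\gamma^{-1}\int(1+|y|)F\ge-C$ on $B_1$, so that $\int g\ge1/C$. Consequently $F\le Ce^{\frac m2y\cdot Ay}$.
\end{proof}

\subsection{Proof of Proposition \ref{glue}}

We drop the index $k$ and put $\ve:=\beta^{-1/2}$. The index $j$ refers to the points $p_j$. The index $i$ runs over $N_1+\dots+N_L$ further labels, divided into groups of sizes $N_\ell$. For $i$ in the $\ell$-th group we write $q(i):=q_\ell$ and $\kappa_i:=-\psi(q_\ell)>0$. The index $\nu$ stands for either $i$ or $j$.

For $z=(z_i)$ let $W(z)$ be the sum over $\ell$ of $W_{\nabla^2\psi(q_\ell)}$ evaluated on the $\ell$-th group. In case ii) let $\zeta$ be a non-degenerate critical point of $W$. Otherwise let $\zeta$ be any configuration whose points are distinct within each group. Fix $\delta>0$ so small that:
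\begin{itemize}
\item the closed balls of radius $2\delta$ around the $p_j$ and $q_\ell$ are disjoint and lie in $D$;
\item $\psi\le-c|x-p_j|^2$ on $B_\delta(p_j)$, and $|\zeta_i-\zeta_{i'}|\ge3\delta$ for $i\ne i'$ in one group;
\item in case ii), $|z-\zeta-\nabla^2W(\zeta)^{-1}\nabla W(z)|\le\delta/2$ for $|z-\zeta|\le\delta$.
\end{itemize}
Fix $R$ such that Lemma \ref{apriori} holds for all pairs $(\nabla^2\psi(p_j),\lambda_j)$. Fix harmonic polynomials $H_j$ with $H_j(p_{j'})=\delta_{jj'}$, for example real parts of Lagrange polynomials in a complex coordinate that separates the $p_j$.

\medskip
\noindent\textbf{Step 1.} \emph{The fixed point problem.}
Let $\mathcal C$ be the set of all $(f_0,F_j,t_j,\phi_i,s_i,z)$, where $f_0,F_j,\phi_i\in\HH$ and $t_j,s_i\in\R$, such that
\begin{gather*}
\|f_0\|\le1,\qquad\|F_j\|\le R,\qquad|t_j|\le\log^2\beta,\\
\|\phi_i\|\le e^{-\frac34\kappa_i\beta},\qquad|s_i-\kappa_i\beta|\le\beta^{3/4},\qquad|z-\zeta|\le\delta .
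\end{gather*}
To an element of $\mathcal C$ we attach centres, scales and cells:
\begin{align*}
a_j&:=p_j,& r_j&:=\ve,& E_j&:=B_\delta(p_j),\\
a_i&:=q(i)+\ve z_i,& r_i&:=e^{-s_i},& E_i&:=B_{\beta^{-2}}(a_i).
\end{align*}
For large $k$ the cells are disjoint and lie in $D$. Let $E_0:=D\setminus\bigcup_\nu E_\nu$, $F_i:=\rho+\phi_i$, $f_\nu:=F_\nu^{a_\nu,r_\nu}$, and
$$f:=f_0+\sum_\nu f_\nu,\qquad u:=G[f]+\beta\psi+\sum_jt_jH_j,\qquad V_\nu:=u-G[f_\nu]+\frac1m\log Q .$$
We want $f=Qe^{mu}\one_D$. Define
\begin{align*}
e_\nu(y)&:=V_\nu(a_\nu+r_\nu y)-V_\nu(a_\nu),\\
g_\nu(y)&:=e^{m(G[F_\nu](y)+e_\nu(y))}\one_{E_\nu}(a_\nu+r_\nu y),\\
\theta_\nu&:=V_\nu(a_\nu)+\Big(\frac1\gamma\int F_\nu-1\Big)\log\frac1{r_\nu}.
\end{align*}
Since $G[f_\nu](a_\nu+r_\nu y)=G[F_\nu](y)-\gamma^{-1}(\int F_\nu)\log r_\nu$, we have
\begin{equation}\label{cell}
Qe^{mu}\one_{E_\nu}=\big(e^{m\theta_\nu}g_\nu\big)^{a_\nu,r_\nu}.
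\end{equation}
Put $c_*:=\int\rho\,y_1Y_1>0$ and
$$T_j:=\lambda_j\frac{g_j}{\int g_j},\qquad\E_i:=c_mg_i-\rho-m\rho\,G[\phi_i],\qquad b_i:=\frac{\Pi\E_i}{mc_*r_i\sqrt\beta}.$$
We define a map $\Phi$ on $\mathcal C$ by
\begin{align*}
f_0^*&:=Qe^{mu}\one_{E_0},&z^*&:=z-\nabla^2W(\zeta)^{-1}b,\\
F_j^*&:=\min\{1,R/\|T_j\|\}\,T_j,&t_j^*&:=t_j-\theta_j+\tfrac1m\log\big(\lambda_j/\textstyle\int g_j\big),\\
\phi_i^*&:=S\E_i,&s_i^*&:=s_i-\theta_i+\tfrac1m\log c_m .
\end{align*}
If we are not in case ii), we set $z^*:=\zeta$ instead.

\medskip
\noindent\textbf{Step 2.} \emph{$\Phi(\mathcal C)\subset\mathcal C$ for large $k$.}
All estimates in this step are uniform over $\mathcal C$.

On $E_0$ we have $\psi\le-c$ and $|x-a_\nu|\ge\beta^{-2}$. By Lemma \ref{pot}, $u\le-c\beta+C\log^2\beta$ there. So $\|f_0^*\|\to0$.

On $E_j$ the potentials of $f_0$ and of $f_\nu$, $\nu\ne j$, are bounded in $C^1$ by Lemma \ref{pot}. With \eqref{grad} this gives $V_j(p_j)=t_j+O(1)$ and $|\nabla(V_j-\beta\psi)|=o(\sqrt\beta)$ on $E_j$. Thus $e_j(y)=\beta\psi(p_j+\ve y)+o(1)|y|$. Since $|G[F_j]|\le C\log(2+|y|)$, we obtain
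\begin{equation}\label{gj}
g_j\le Ce^{-c|y|^2},\quad\int g_j\ge\frac1C,\quad e_j\to\tfrac12y\cdot\nabla^2\psi(p_j)y\ \text{ locally uniformly}.
\end{equation}
Moreover $\theta_j=t_j+O(\log\beta)$, so $t_j^*=O(\log\beta)$. By definition $\|F^*_j\|\le R$.

On $E_i$ the potentials of $f_0$ and of $f_\nu$, $\nu\neq i$, are $O(\log\beta)$. So $V_i(a_i)=-\kappa_i\beta+O(\sqrt\beta)$. As $\int F_i=2\gamma+\int\phi_i$, we get
$$s_i^*=-V_i(a_i)-\frac{s_i}\gamma\int\phi_i+O(1)=\kappa_i\beta+O(\sqrt\beta).$$
If $i'\ne i$ is in the group of $i$ and $x\in E_i$, then $x-a_{i'}=\ve(z_i-z_{i'}+o(1))$, and Lemma \ref{pot} gives
$$\nabla G[f_{i'}](x)=\frac{-2(x-a_{i'})}{r_{i'}^2+|x-a_{i'}|^2}+O(\sqrt\beta\|\phi_{i'}\|)=\sqrt\beta\Big(-2\frac{z_i-z_{i'}}{|z_i-z_{i'}|^2}+o(1)\Big).$$
The remaining potentials in $V_i$ have bounded gradient on $E_i$. Expanding $\nabla\psi$ at $q(i)$ and using \eqref{grad}, we find
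\begin{equation}\label{force}
\nabla V_i=\xi_i+o(\sqrt\beta)\ \text{ on }E_i,\qquad\xi_i:=\beta\nabla\psi(q(i))+\sqrt\beta\,\nabla_{z_i}W(z)=O(\beta).
\end{equation}
We claim that
\begin{equation}\label{error}
\|\E_i-mr_i\rho\;\xi_i\cdot y\|=o(r_i\sqrt\beta).
\end{equation}
Note that $r_i=e^{-\kappa_i\beta+O(\beta^{3/4})}$, and that the rescaled cell is the ball of radius $R_i:=(\beta^2r_i)^{-1}$. In this ball $|e_i|\le Cr_i\beta|y|\le C/\beta$ and $|G[\phi_i]|\le C\|\phi_i\|\log(2+|y|)=o(1)$. Therefore, by \eqref{force},
\begin{align*}
\E_i&=\rho\big(e^{m(G[\phi_i]+e_i)}-1-mG[\phi_i]\big)=m\rho e_i+\rho\,O\big(e_i^2+G[\phi_i]^2\big)\\
&=mr_i\rho\;\xi_i\cdot y+\rho\Big(o(r_i\sqrt\beta)|y|+O(\|\phi_i\|^2)\log^2(2+|y|)\Big).
\end{align*}
Here $\|\phi_i\|^2=o(r_i)$, and both $\rho|y|$ and $\rho\log^2(2+|y|)$ belong to $\HH$. For $|y|\ge R_i$ we have $\E_i=-\rho(1+mG[\phi_i])$. Since $m\ge4$, this region contributes at most $C(R_i^{-2}\log R_i+r_i\beta R_i^{-1})=o(r_i)$ to the norm in \eqref{error}. The claim follows.

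By \eqref{error}, $\|\phi_i^*\|\le Cr_i\beta\le e^{-\frac34\kappa_i\beta}$. Since $\Pi(\rho\,\xi\cdot y)=c_*\xi$, in case ii) it also gives $b=\nabla W(z)+o(1)$. So $|z^*-\zeta|\le\delta/2+o(1)$. This completes Step 2.

\medskip
\noindent\textbf{Step 3.} \emph{$\Phi$ has a fixed point.}
Fix a large $k$. The set $\mathcal C$ is convex, and it is compact and metrizable in the weak topology. Along a weakly convergent sequence in $\mathcal C$, the numbers $\int F_\nu$ converge, and the potentials converge locally uniformly by Lemma \ref{pot}. Hence the $\theta_\nu$ converge. The functions $f_0^*$ and $g_\nu$ converge almost everywhere, are uniformly bounded, and are supported in a fixed ball. Also $|\rho G[\phi_i]|\le C\rho\log(2+|y|)$. By dominated convergence $f_0^*$, $T_j$ and $\E_i$ converge in $\HH$. So $\Phi$ is continuous, and the Schauder--Tychonoff theorem gives a fixed point.

\medskip
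\noindent\textbf{Step 4.} \emph{At the fixed point, $F_j=T_j$ for large $k$.}
We have $F_j=\tau T_j$ with $\tau=\tau_k\in(0,1]$, and $\|F_j\|=R$ if $\tau<1$. Any subsequence has a further one along which $F_j\rightharpoonup F$ and $\tau_k\to\tau_\infty$. By Lemma \ref{pot}, \eqref{gj} and dominated convergence, $T_j$ converges strongly, and hence so does $F_j$. The limit $F$ solves \eqref{profile} with $A=\nabla^2\psi(p_j)$ and $\lambda'=\tau_\infty\lambda_j$. If $\tau_k<1$ along the subsequence, then $\|F\|=R$ and so $\lambda'>0$. This contradicts Lemma \ref{apriori}.

\medskip
\noindent\textbf{Step 5.} \emph{Conclusion.}
The equations $t_j^*=t_j$ and $F_j=T_j$ give $F_j=e^{m\theta_j}g_j$. The equation $s_i^*=s_i$ gives $e^{m\theta_i}=c_m$. By Lemma \ref{lin}, $\phi_i=S\E_i$ gives
$$F_i=c_mg_i-\chi\rho\;y\cdot\Pi\E_i .$$
With \eqref{cell} and $f_0=f_0^*$ we conclude that $f=(1+\omega)Qe^{mu}\one_D$. Here $\omega$ vanishes outside the balls $B_{r_i}(a_i)$, and
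$$\omega(a_i+r_iy)=-\chi(y)\,(y\cdot\Pi\E_i)\,e^{-m(G[\phi_i](y)+e_i(y))}.$$
The exponent is bounded in $C^1(B_1)$, and $|\Pi\E_i|\le Cr_i(|\xi_i|+\sqrt\beta)$ by \eqref{error}. So $\|\omega\|_\infty\to0$ and i) holds. In case ii), $z^*=z$ gives $\Pi\E_i=0$ for all $i$, so $\omega=0$.

Since $f\in C^1(D)$, the function $u$ is a classical solution of $(-\D)^nu=f$ in $D$. We have $\|f_0\|\to0$, $\int F_j=\lambda_j$, $\int F_i\to\Lambda_1$ and $\int|y||F_\nu|\le C$. Hence $d(f\,dx,\sigma)\to0$. Finally $G[f]$ is bounded in $L^1(D)$ and $t_j=o(\beta)$, so $\|u/\beta-\psi\|_{L^1(D)}\to0$. \hfill$\square$

\section{Proof of Theorems \ref{thm2}, \ref{thm3} and Corollary \ref{cor}}

The necessity statements are contained in Theorem \ref{thm1}. For sufficiency we approximate $(\vp,\mu)$ by pairs $(\psi,\sigma)$ as in Proposition \ref{glue}. The configuration in the first lemma is Stieltjes' equilibrium on a line, given by the rescaled zeros of a Hermite polynomial.

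\begin{lem}\label{hermite}
Let $N\in\N$ and $\alpha_1>0$. There is a finite set $\Xi\subset[0,\infty)$ such that $\operatorname{diag}(\alpha_1,\dots,\alpha_m)$ is $N$-regular whenever $\alpha_2,\dots,\alpha_m\notin\Xi$. Consequently, every symmetric matrix which is not negative definite is a limit of $N$-regular matrices having a positive eigenvalue.
\end{lem}
\begin{proof}
Restrict $W_A$ to configurations $z_i=(t_i,0,\dots,0)$ with $t_1<\dots<t_N$. The restriction depends only on $\alpha_1$. It tends to $+\infty$ at the boundary and at infinity, so it has a minimum point. The gradient of $W_A$ at this point has no component normal to the axis, so the point is critical. Let $\Gamma\ge0$ be the matrix of the quadratic form $2\sum_{i<i'}(w_i-w_{i'})^2/(t_i-t_{i'})^2$ on $\R^N$. The Hessian of $W_A$ is block diagonal, with blocks $\alpha_1I+\Gamma$ and $\alpha_sI-\Gamma$ for $2\le s\le m$. Take for $\Xi$ the spectrum of $\Gamma$. For the last assertion, diagonalize and perturb the eigenvalues.
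\end{proof}

\begin{lem}\label{peak}
Let $\Sigma\subset\Omega$ be finite.
\begin{itemize}
\item[i)] Any prescribed $2$-jets at the points of $\Sigma$ are attained by a function which is $n$-harmonic near $\overline\Omega$.
\item[ii)] Let $p\in S_\vp\setminus S^e_\vp$, let $K\subset S_\vp\setminus\{p\}$ be compact, and let $\eta>0$. There is an $n$-harmonic function $g$ on $\Omega$ with $g(p)=1$, $|g|\le\eta$ on $K$, and $\nabla g=0$, $\nabla^2g=0$ on $\Sigma$. The point $p$ may belong to $\Sigma$.
\end{itemize}
\end{lem}
\begin{proof}
We start with a general observation. Let $K\subset\Omega$ be compact, and let $U$ be a component of $\R^m\setminus K$ which is not contained in $\Omega$. Let $T$ be the sum of a signed measure on $K$ and a distribution of order at most $2$ supported in a finite set $\Sigma'\subset\Omega$. \emph{If $T$ annihilates all $n$-harmonic functions on $\Omega$, then $T=0$ in $U$.}

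Indeed, $w:=G[T]$ is real analytic in the connected set $U\setminus\Sigma'$. Take $y_0\in U\setminus\Omega$. All derivatives of $x\mapsto\log|x-y_0|$ are $n$-harmonic in $\Omega$, so $w$ vanishes to infinite order at $y_0$. Hence $w=0$ in $U\setminus\Sigma'$. Near a point $x\in U\cap\Sigma'$ we thus have $w=P(\partial)\delta_x$ for a polynomial $P$, and $T=(-\D)^nP(\partial)\delta_x$. This has order at least $2n\ge4$ unless $P=0$, and the observation follows.

For i), apply it with $K=\emptyset$ and with $\Omega$ replaced by a ball containing $\overline\Omega$. It shows that no non-zero linear functional on the finite-dimensional space of jets annihilates the jets of all $n$-harmonic functions.

For ii), let $\mathcal A$ be the space of $n$-harmonic functions on $\Omega$ whose first and second derivatives vanish on $\Sigma$. If the assertion fails, then $K\neq\emptyset$ and $|g(p)|\le\eta^{-1}\max_K|g|$ for all $g\in\mathcal A$. By the Hahn--Banach theorem there is a signed measure $\vartheta$ on $K$ such that $\delta_p-\vartheta$ annihilates $\mathcal A$. The space $\mathcal A$ is defined by finitely many linear conditions. So there is a combination $T_0$ of first and second derivatives of the $\delta_q$, $q\in\Sigma$, such that $T:=\delta_p-\vartheta-T_0$ annihilates all $n$-harmonic functions on $\Omega$.

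Let $U$ be the component of $\R^m\setminus K$ containing $p$. Then $\partial U\subset K$. If $U\subset\Omega$, then $U\Subset\Omega$ and $p$ would be enclosed. So the observation applies, and $\delta_p=T_0$ near $p$. This is impossible, as $T_0$ has no term of order zero.
\end{proof}

The next lemma replaces $S_\vp$ by finitely many non-degenerate zeros. It allows $p_j\in\Sigma$. In that case a degenerate zero of $\vp$ splits into a non-degenerate zero, which will carry a mass less than $\Lambda_1$, and a critical point at a negative level, which will carry a multiple of $\Lambda_1$.

\begin{lem}\label{approx}
Let $D\Subset\Omega$ be open and let $p_1,\dots,p_J\in D\cap(S_\vp\setminus S^e_\vp)$ be distinct. Let $\Sigma\subset D$ be a finite set of critical points of $\vp$, with weights $N_q\in\N$. Assume that $N_q=1$ and $\vp(q)<0$ whenever $\nabla^2\vp(q)$ is negative definite. Then for every $\eta>0$ there are an $n$-harmonic function $\psi$ on $\Omega$ and distinct points $p'_j,q'\in D$ such that:
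\begin{itemize}
\item[i)] $|\psi-\vp|\le\eta$ on $D$, $|p_j'-p_j|\le\eta$ and $|q'-q|\le\eta$;
\item[ii)] \eqref{model} holds with the points $p_j'$;
\item[iii)] $\nabla\psi(q')=0$ and $\nabla^2\psi(q')$ is $N_q$-regular for each $q\in\Sigma$.
\end{itemize}
If $J=0$, this also holds for $D=\Omega$.
\end{lem}
\begin{proof}
By Lemmas \ref{hermite} and \ref{peak} i), for each $\ve>0$ there is an $n$-harmonic function $P_\ve$ such that $|P_\ve|\le\ve^2$ on $\Omega$, $\nabla P_\ve=0$ on $\Sigma$, and $A_q:=\nabla^2(\vp+P_\ve)(q)$ is $N_q$-regular for $q\in\Sigma$. Here we take $A_q=\nabla^2\vp(q)$ if this matrix is negative definite, and otherwise $A_q$ has a positive eigenvalue. If $J=0$, then $\psi:=\vp+P_\ve-\ve$ works for small $\ve$, also for $D=\Omega$. So let $J\ge1$.

By Lemma \ref{peak} i) there is a finite-dimensional space of $n$-harmonic functions on which taking the $2$-jets at $p_1,\dots,p_J$ is an isomorphism. It remains one at nearby points, with uniformly bounded inverse. Hence, by Taylor's formula, we may decrease $\eta$ so that the balls $B_j:=B_\eta(p_j)$ have disjoint closures in $D$ and the following holds. For any points $p'_j\in B_j$ there is an $n$-harmonic function $g$ with
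\begin{equation}\label{cap}
g(p_j')=0,\qquad g(x)\le-\tfrac12|x-p_j'|^2\quad\text{on }\overline B_j,\qquad 1\le j\le J .
\end{equation}

\noindent\textbf{Step 1.} \emph{Levelling the maxima.}
Let $K:=S_\vp\cap\overline D$. Apply Lemma \ref{peak} ii) to $p_j$ and $K\setminus B_j$, and divide by a constant at least $1$. This gives $n$-harmonic functions $g_j$ with
$$\max_{K\cap\overline B_j}g_j=1,\qquad|g_j|\le\frac1{8J}\ \text{ on }K\setminus B_j,\qquad\nabla g_j=0,\ \nabla^2g_j=0\ \text{ on }\Sigma.$$
For $\tau\in[0,2]^J$ let $\psi_\tau:=\vp+P_\ve+\ve(\sum_j\tau_jg_j-1)$. Since $\vp<0$ on $\overline D\setminus K$, every compact set $E\subset\overline D$ satisfies
$$\frac1\ve\max_E\psi_\tau\longrightarrow\max_{E\cap K}\Big(\sum_j\tau_jg_j-1\Big)\qquad\text{as }\ve\to0,$$
uniformly in $\tau$, where $\max\emptyset=-\infty$. For $E=\overline D\setminus\bigcup_jB_j$ the limit is at most $-3/4$. For $E=\overline B_j$ it lies within $1/4$ of $\tau_j-1$. So for small $\ve$ the continuous function $\tau\mapsto\max_{\overline B_j}\psi_\tau$ is negative on $\{\tau_j=0\}$ and positive on $\{\tau_j=2\}$. The Poincar\'e--Miranda theorem gives a $\tau$ at which all these $J$ functions vanish.

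For this $\tau$ we have $\psi_\tau\le0$ on $\overline D$ and $\psi_\tau<0$ on $\overline D\setminus\bigcup_jB_j$, and $\psi_\tau$ has a zero $p_j'$ in each $B_j$. Each $q\in\Sigma$ is a critical point of $\psi_\tau$ with Hessian $A_q$. Moreover $\psi_\tau(q)<0$. Indeed, either $\vp(q)<0$ and $\ve$ is small, or $A_q$ has a positive eigenvalue and $q$ is not a maximum point.

\medskip
\noindent\textbf{Step 2.} \emph{Making the zeros non-degenerate.}
Fix such an $\ve$, small enough that $|\psi_\tau-\vp|<\eta$ on $\overline D$. Take $g$ as in \eqref{cap} and put $\psi:=\psi_\tau+\ve'g$. Then $\psi(p_j')=0$ and $\psi\le-\frac{\ve'}2|x-p_j'|^2$ on $\overline B_j$. For small $\ve'>0$ also $\psi<0$ on $\overline D\setminus\bigcup_jB_j$, so ii) holds. Since $A_q$ is invertible, $\psi$ has a critical point $q'$ which tends to $q$ as $\ve'\to0$. For small $\ve'$ we have $\psi(q')<0$, the points are distinct, and i) and iii) hold.
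\end{proof}

\noindent\textbf{\emph{Proof of Theorem \ref{thm2}.}}
Assume (P1)--(P3) and $\mu(S^e_\vp)=0$. Let $D\Subset\Omega$ be open. We first approximate $\mu|_D$, in the distance $d$, by a measure with finite support.

We leave the part outside $S_\vp$ unchanged. The set $S_\vp^e$ is relatively open in $S_\vp$, so $D\cap(S_\vp\setminus S^e_\vp)$ is a Borel set. Split it into the set $Z_1$ where $\nabla^2\vp$ is negative definite and the rest $Z_2$. The points of $Z_1$ are isolated zeros, so $Z_1$ is countable, and we retain finitely many of its atoms. We divide $Z_2$ into finitely many Borel sets of small diameter and move the mass of each to one of its points. Finally we multiply the masses on $S_\vp$ by a number slightly less than $1$, chosen so that none of them lies in $\Lambda_1\N$.

The resulting measure is as close to $\mu|_D$ as we wish. Separating the multiples of $\Lambda_1$, we write it as
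\begin{equation}\label{atomic}
\sum_{j=1}^J\lambda_j\delta_{p_j}+\sum_{q\in\Sigma}N_q\Lambda_1\delta_q,\qquad\lambda_j\in(0,\Lambda_1),\quad N_q\in\N,\quad p_j\in Z_1\cup Z_2 .
\end{equation}
So far only (P1) has been used. By (P2), $\Sigma$ consists of critical points of $\vp$. By (P3), $\Sigma\cap Z_1=\emptyset$, and $N_q=1$ if $\nabla^2\vp(q)$ is negative definite. So Lemma \ref{approx} applies. Moving the atoms of \eqref{atomic} to the points $p_j'$ and $q'$, we get a pair $(\psi,\sigma)$ as in Proposition \ref{glue} ii), with $\sup_D|\psi-\vp|$ and $d(\sigma,\mu|_D)$ arbitrarily small.

Now let $D_s\Subset\Omega$ be domains increasing to $\Omega$. By the above and Proposition \ref{glue}, there are integers $k_1<k_2<\dots$ with the following property. For each $k\ge k_s$ the equation $(-\D)^nu=Q_ke^{mu}$ has a solution $u_{s,k}$ in $D_s$ with
$$\Big\|\frac{u_{s,k}}{\beta_k}-\vp\Big\|_{L^1(D_s)}+d\big(Q_ke^{mu_{s,k}}\one_{D_s}dx,\ \mu|_{D_s}\big)\le\frac1s .$$
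For $k_s\le k<k_{s+1}$ set $\Omega_k:=D_s$ and $u_k:=u_{s,k}$. Then \eqref{limit} holds, and $\int_{\Omega_k}e^{mu_k}\le C(\mu(\Omega)+1)$. If $\mu(S_\vp)=0$, then $J=0$ and we can take $D_s=\Omega$ throughout. \hfill$\square$

\medskip
\noindent\textbf{\emph{Proof of Theorem \ref{thm3}.}}
Assume (P1). Choose $\hat Q_k\to Q_0$ satisfying \eqref{Q} and \eqref{grad}, by running slowly enough through a sequence of smooth approximations of $Q_0$. Form \eqref{atomic} as before, and apply Lemma \ref{approx} to the points $p_j$ and the empty set of critical points. Move the points of $\Sigma$ to distinct nearby points of $D$ other than the $p'_j$. Proposition \ref{glue} gives solutions with curvature $(1+\omega_k)\hat Q_k$. We conclude by the same diagonal argument, requiring in addition that $\|\omega_k\|_\infty\le1/(2s)$ for $k\ge k_s$. \hfill$\square$

\medskip
\noindent\textbf{\emph{Proof of Corollary \ref{cor}.}}
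Suppose that $\emptyset\ne U\Subset\Omega$ is open and $\partial U\subset S_\vp$. Since $\vp$ is real analytic, $S_\vp$ has Lebesgue measure zero.

Let $n=2$. Both $\vp$ and $\nabla\vp$ vanish on $\partial U$, so $w:=\vp\one_U$ belongs to $C^{1,1}_c(\Omega)$. Hence $0=\int w\,\D^2\vp=\int_U(\D\vp)^2$. Thus $\vp$ is harmonic in $U$ and zero on $\partial U$. It therefore vanishes in $U$, and so in $\Omega$, a contradiction. Hence $S^e_\vp=\emptyset$, and i) follows from Theorem \ref{thm2}.

For any $n$, the projection of $\partial U$ to a hyperplane contains that of $U$. So $\mathcal H^{m-1}(S_\vp)>0$ whenever $S_\vp^e\neq\emptyset$, and this gives ii).

For iii), note that $U$ contains a whole component of $\Omega\setminus S_\vp$. The components of this semianalytic set form a locally finite family \cite[Corollary 2.7]{BiM}. So a small enough ball $B$ around a given point contains none of them. Then $\vp|_B$ has no enclosed zeros, and Theorem \ref{thm2} applies in $B$. The converse follows from Theorem \ref{thm1}, since for a finite measure (P1)--(P3) are local properties. \hfill$\square$

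\section{Examples}\label{examples}

The first three examples have $Q_k\equiv1$.

\medskip
\noindent\textbf{Example 1.} Let $\vp=2x_1^3-3x_1^2$ on $B_{3/2}\subset\R^{2n}$, $n\ge2$. Its zero set is $\{x_1=0\}$ and its other critical points form $\{x_1=1\}$. By Theorem \ref{thm2} the possible $\mu$ are exactly the sums of an arbitrary finite measure on $\{x_1=0\}$ and finitely many Dirac masses on $\{x_1=1\}$ with weights in $\Lambda_1\N$.

\medskip
\noindent\textbf{Example 2.} Let $\vp=x_2^4-x_1^4-x_2^2-x_3^2-x_4^2$ on $B_1\subset\R^4$. Then $S_\vp=\{0\}$ and $\nabla^2\vp(0)$ is singular. So $\mu=\lambda\delta_0$ occurs for every $\lambda\ge0$, in contrast with the bound $\lambda\le16\pi^2$ for radial sequences in \cite{Rob1}.

\medskip
\noindent\textbf{Example 3.} Let $\psi=x_1^2-\frac1{m-1}(x_2^2+\dots+x_m^2)-2$ on $B_1$. By Lemma \ref{hermite}, $\nabla^2\psi(0)$ is $N$-regular for every $N$. Proposition \ref{glue} gives solutions $u_k=G[f_k]+\beta_k\psi$ in $B_1$ with $\mu=N\Lambda_1\delta_0$. Their bubbles are at mutual distance comparable to $\beta_k^{-1/2}$, so the separation in Theorem \ref{thm1} is optimal. As $\psi$ is harmonic, $\D u_k$ is bounded in $L^1(B_1)$. Hence every multiplicity occurs in Theorem \ref{B} with constant curvature, which is a higher-dimensional counterpart of \cite{Ch}.

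\medskip
\noindent\textbf{Example 4.} Apply Proposition \ref{glue} i) to $\psi=-1-|x|^2$ on $B_1$ with $\sigma=2\Lambda_1\delta_0$. We obtain curvatures $Q_k\to1$ with $|\nabla Q_k|\le C\sqrt{\beta_k}$ for which (P3) fails. So \eqref{grad} cannot be relaxed to boundedness of $\beta_k^{-1/2}\nabla Q_k$.

\medskip
\noindent\textbf{Example 5.} We use the family in \cite[Example 1]{H}. Let $\Lambda_1/2<\lambda<\Lambda_1$, and let $F=e^{mw}$ solve \eqref{profile} with $A=-2I$ and $\lambda'=\lambda$. Such an $F$ is provided, for instance, by Step 4 in the proof of Proposition \ref{glue}. The functions $u_k(x):=w(\sqrt{\beta_k}x)+\frac12\log\beta_k$ on $B_1$ have the limit $(-|x|^2,\lambda\delta_0)$. There are no balls $B_{i,k}$, since $\lambda<\Lambda_1$. On $B_{1/2}$, up to errors that tend to zero with all their derivatives,
$$v_k=G[F](\sqrt{\beta_k}x)+\frac{\lambda}{\Lambda_1}\log\beta_k,\qquad h_k=-\Big(\frac\lambda{\Lambda_1}-\frac12\Big)\log\beta_k-\beta_k|x|^2+c,$$
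with $c$ independent of $k$. So the growth rates of the upper bounds in \eqref{est} are attained, and $M\log\beta_k$ in \eqref{quant} cannot be replaced by any sequence that is $o(\log\beta_k)$.

\begin{thebibliography}{99}
\small
\bibitem{ARS} Adimurthi, F. Robert, M. Struwe, \emph{Concentration phenomena for Liouville's equation in dimension four}, J. Eur. Math. Soc. 8 (2006), 171--180.
\bibitem{BDOP} S. Baraket, M. Dammak, T. Ouni, F. Pacard, \emph{Singular limits for a 4-dimensional semilinear elliptic problem with exponential nonlinearity}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 24 (2007), 875--895.
\bibitem{Be} W. Beckner, \emph{Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality}, Ann. of Math. 138 (1993), 213--242.
\bibitem{BiM} E. Bierstone, P. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES 67 (1988), 5--42.
\bibitem{BM} H. Brezis, F. Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations 16 (1991), 1223--1253.
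\bibitem{CC} S.-Y. A. Chang, W. Chen, \emph{A note on a class of higher order conformally covariant equations}, Discrete Contin. Dyn. Syst. 7 (2001), 275--281.
\bibitem{Ch} X. Chen, \emph{Remarks on the existence of branch bubbles on the blowup analysis of equation $-\Delta u=e^{2u}$ in dimension two}, Comm. Anal. Geom. 7 (1999), 295--302.
\bibitem{H} A. Hyder, \emph{Concentration phenomena to a higher order Liouville equation}, arXiv:2001.08334.
\bibitem{HIM} A. Hyder, S. Iula, L. Martinazzi, \emph{Large blow-up sets for the prescribed $Q$-curvature equation in the Euclidean space}, arXiv:1610.06820.
\bibitem{HM} A. Hyder, L. Martinazzi, \emph{Gluing metrics with prescribed $Q$-curvature and different asymptotic behaviour in high dimension}, arXiv:1804.09261.
\bibitem{LS} Y. Y. Li, I. Shafrir, \emph{Blow-up analysis for solutions of $-\Delta u=Ve^u$ in dimension two}, Indiana Univ. Math. J. 43 (1994), 1255--1270.
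\bibitem{Mar1} L. Martinazzi, \emph{Concentration-compactness phenomena in the higher order Liouville's equation}, J. Funct. Anal. 256 (2009), 3743--3771.
\bibitem{Mar2} L. Martinazzi, \emph{Quantization for the prescribed $Q$-curvature equation on open domains}, Commun. Contemp. Math. 13 (2011), 533--551; arXiv:1003.4000.
\bibitem{Rob1} F. Robert, \emph{Concentration phenomena for a fourth-order equation with exponential growth: the radial case}, J. Differential Equations 231 (2006), 135--164.
\bibitem{Rob2} F. Robert, \emph{Quantization effects for a fourth-order equation of exponential growth in dimension 4}, Proc. Roy. Soc. Edinburgh Sect. A 137 (2007), 531--553.
\bibitem{WY} J. Wei, D. Ye, \emph{Nonradial solutions for a conformally invariant fourth order equation in $\R^4$}, Calc. Var. Partial Differential Equations 32 (2008), 373--386.
\bibitem{WYZ} J. Wei, D. Ye, F. Zhou, \emph{Bubbling solutions for an anisotropic Emden--Fowler equation}, Calc. Var. Partial Differential Equations 28 (2007), 217--247.
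\bibitem{Xu} X. Xu, \emph{Uniqueness and non-existence theorems for conformally invariant equations}, J. Funct. Anal. 222 (2005), 1--28.
\end{thebibliography}

\end{document}
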